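\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Diff}{\mathrm{Diff}}

\begin{document}

\title{Non-uniform $\R$--covered foliations near a fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R30, 57K32}
\keywords{$\R$--covered foliations, uniform foliations, surface bundles,
hyperbolic $3$--manifolds}

\begin{abstract}
We give a short proof of Calegari's theorem that hyperbolic
$3$--manifolds can carry $\R$--covered foliations which are not uniform,
and that such foliations can be found arbitrarily close to fibrations over
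the circle. Our foliations come from an explicit deformation of an action
on the line. They are smooth, they all live on one closed hyperbolic
manifold, and they converge to a fibration of it in the $C^\infty$
topology. The proof needs no cone fields, no branched covers of
$3$--manifolds and no structure theory of slitherings.
\end{abstract}

\maketitle

\section{Non-uniform foliations from actions on the line}

\subsection{$\R$--covered and uniform foliations}

\begin{defn}
Let $\F$ be a foliation by surfaces of a closed $3$--manifold $M$, and let
$\tilde\F$ be its lift to the universal cover $\tilde M$. It is {\em taut}
if some closed transversal meets every leaf. It is {\em $\R$--covered} if
some homeomorphism $\tilde M\to\R^2\times\R$ takes the leaves of $\tilde\F$
to the planes $\R^2\times\{s\}$. A taut foliation is {\em uniform} if any
two leaves of $\tilde\F$ are at finite Hausdorff distance, for the lift of
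a Riemannian metric on $M$.
\end{defn}

Thurston conjectured in \cite{Th97} that $\R$--covered foliations of
hyperbolic $3$--manifolds are uniform. Calegari \cite{Ca99} found
counterexamples, arbitrarily close to fibrations. He glues two foliated
pieces with incommensurable periods to foliate a graph manifold, and builds
a regulating cone field for the result. He then reaches a hyperbolic
manifold by branching over a complicated curve tangent to the cones.
Non-uniformity is deduced from Thurston's theory of slitherings. A later
construction by branched covers, of transversely affine foliations, is
given in \cite{ADMV}. Those examples are stated there to be $\R$--covered
and not uniform, but closeness to a fibration is not part of that theorem.

We keep Calegari's idea of two incommensurable periods, but we put them into
an action on the line and produce the foliation from the action, directly
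on a hyperbolic surface bundle. The result is Theorem~\ref{main}. We quote
three standard facts about surface diffeomorphisms, stated in
Section~\ref{hyperbolic}, and nothing from the theory of foliations.

For an $\R$--covered foliation, let $D\colon\tilde M\to\R$ be the projection
to the leaf space, put $\lambda_s=D^{-1}(s)$, and let $\rho$ be the action
of $\pi_1(M)$ on $\R$ defined by $g\lambda_s=\lambda_{\rho(g)(s)}$. A single
element of $\pi_1(M)$ can rule out uniformity.

\begin{lem}\label{criterion}
Suppose that for some $g\in\pi_1(M)$ the map $\rho(g)$ fixes $0$ and
satisfies $\rho(g)(s)>s$ for all $s\ne0$. If $s\le0<s'$, then $\lambda_s$
lies in no bounded neighborhood of $\lambda_{s'}$. In particular $\F$ is
not uniform.
\end{lem}

\begin{proof}
For $n\ge0$ the points $\rho(g)^n(s)$ stay in $[s,0]$, so the leaves
$g^n\lambda_s$ all meet one compact arc $I$. The points $\rho(g)^n(s')$
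increase to $+\infty$, since a finite limit would be a positive fixed
point. Suppose $\lambda_s$ lies in the $R$--neighborhood of $\lambda_{s'}$.
As $g$ is an isometry, every leaf $g^n\lambda_{s'}$ then meets the closed
$R$--neighborhood of $I$. This is impossible, because that neighborhood is
compact and so $D$ is bounded on it.
\end{proof}

\subsection{Deforming a fibration}

Let $S$ be a closed oriented surface of genus at least $2$, and let $\psi$
be an orientation preserving diffeomorphism of $S$ fixing a basepoint. Let
$\tilde\psi$ be the lift to $\tilde S\cong\R^2$ which fixes a chosen lift of
the basepoint. The mapping torus $M$ of $\psi$ is the quotient of
$\tilde M=\tilde S\times\R$ by the group
\[
\Gamma=\langle\,\pi_1(S),\tau\mid
\tau g\tau^{-1}=\psi_*(g)\text{ for }g\in\pi_1(S)\,\rangle,
\]
where $g(x,t)=(gx,t)$ for $g\in\pi_1(S)$ and
$\tau(x,t)=(\tilde\psi(x),t+1)$. We regard $t$ as a function on $\tilde M$.
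Its level sets cover the fibers of $M$, and $t(gz)=t(z)+\phi(g)$, where
$\phi\colon\Gamma\to\Z$ kills $\pi_1(S)$ and sends $\tau$ to $1$.

\begin{defn}
A {\em bounded deformation} of $\phi$ is a family of homomorphisms
$\rho_\e\colon\Gamma\to\Diff_+(\R)$, defined for $\e$ near $0$, such that
for each $g\in\Gamma$ the function $\rho_\e(g)(s)$ is smooth in $(\e,s)$ and
\[
\sup_{s\in\R}\,\bigl|\rho_\e(g)(s)-s-\phi(g)\bigr|\longrightarrow0
\quad\text{as }\e\to0 .
\]
\end{defn}

Both conditions pass to products and inverses, so it is enough to check
them on generators. Note that $\rho_0(g)$ is translation by $\phi(g)$.

That a small deformation of holonomy is realized by a nearby structure is
the Ehresmann--Thurston principle (see \cite{BG}). We prove the version we
need. The additional point is that the supremum over all of $\R$ keeps the
nearby foliation $\R$--covered.

\begin{thm}\label{realize}
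Let $\rho_\e$ be a bounded deformation of $\phi$. For $\e$ near $0$ there is
a smooth family $\F_\e$ of smooth, taut, $\R$--covered foliations of $M$,
such that $\F_0$ is the foliation by fibers and $\Gamma$ acts on the leaf
space of $\tilde\F_\e$ by $\rho_\e$.
\end{thm}

\begin{proof}
Choose a smooth compactly supported function $\chi\ge0$ on $\tilde M$ with
$\sum_{g\in\Gamma}\chi(gz)=1$ for all $z$, and set
\[
E_\e(z,s)=\sum_{g\in\Gamma}\chi(gz)\,\bigl(\rho_\e(g)(s)-t(gz)\bigr).
\]
The sum is locally finite in $z$. As a function of $s$ it is a convex
combination of increasing diffeomorphisms of $\R$, so it is one itself. It
therefore has a unique zero $s=D_\e(z)$, which is smooth in $(\e,z)$ by the
implicit function theorem. Since $E_0(z,s)=s-t(z)$, we have $D_0=t$.
Reindexing the sum gives $E_\e(hz,\rho_\e(h)(s))=E_\e(z,s)$, and so
\begin{equation}\label{equivariant}
D_\e(hz)=\rho_\e(h)\bigl(D_\e(z)\bigr)\qquad\text{for all }h\in\Gamma .
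\end{equation}

We claim that for small $\e$ the function $D_\e$ maps every vertical line
$\{x\}\times\R$ diffeomorphically onto $\R$. Fix a compact $K\subset\tilde S$
whose $\pi_1(S)$--translates cover $\tilde S$. For small $\e$ we have
$\partial D_\e/\partial t>0$ on $K\times[0,1]$, by compactness. The
$\Gamma$--translates of this set cover $\tilde M$, and $\Gamma$ preserves
the vector field $\partial/\partial t$. So \eqref{equivariant} gives
$\partial D_\e/\partial t>0$ everywhere.

For surjectivity, let $H$ be the finite set of those $h\in\Gamma$ for which
$h(K\times\{0\})$ meets $K\times\{1\}$. Each has $\phi(h)=1$. Thus for small
$\e$,
\begin{equation}\label{progress}
\rho_\e(h)(s)\ge s+\tfrac12\qquad\text{for all }h\in H,\ s\in\R .
\end{equation}
Fix $x\in\tilde S$, and for $n\in\Z$ write $(x,n)=g_n(x_n,0)$ with
$g_n\in\Gamma$ and $x_n\in K$. Then
$g_{n+1}(x_{n+1},0)=(x,n+1)=g_n(x_n,1)$, so $g_n^{-1}g_{n+1}\in H$. Hence
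for $n>0$ the element $g_0^{-1}g_n$ is a product of $n$ elements of $H$, and
$g_0^{-1}g_{-n}$ is the inverse of such a product. If $m$ is the maximum of
$|D_\e|$ on $K\times\{0\}$, then \eqref{equivariant} and \eqref{progress}
give
\[
D_\e(x,n)\ge\rho_\e(g_0)\bigl(\tfrac n2-m\bigr),\qquad
D_\e(x,-n)\le\rho_\e(g_0)\bigl(m-\tfrac n2\bigr).
\]
The right hand sides tend to $+\infty$ and $-\infty$, which proves the claim.

It follows that $(x,t)\mapsto(x,D_\e(x,t))$ is a diffeomorphism of
$\tilde S\times\R$. It takes the level sets of $D_\e$ to horizontal planes.
By \eqref{equivariant} these level sets descend to an $\R$--covered
foliation $\F_\e$ of $M$, with action $\rho_\e$ on the leaf space. The
vertical line through the basepoint projects to a closed transversal which
meets every leaf, so $\F_\e$ is taut. The plane fields $\ker dD_\e$ depend
smoothly on $\e$, and are tangent to the fibers when $\e=0$.
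\end{proof}

\subsection{An action with two periods}

For $|\e|<1/5$, the following formulas define increasing diffeomorphisms of
$\R$:
\begin{align*}
A(s)&=s+\e\sin^2(\pi s), & T(s)&=s+1,\\
B(s)&=s+\e\sin^2\!\Bigl(\frac{\pi s}{1-\e}\Bigr), & C(s)&=s+\e .
\end{align*}
The map $T$ commutes with $A$ and $C$. The map $C^{-1}T$ is translation by
$1-\e$, so it commutes with $B$. That is,
\begin{equation}\label{relations}
TAT^{-1}=A,\qquad TBT^{-1}=CBC^{-1},\qquad TCT^{-1}=C .
\end{equation}
Accordingly, let $F_3$ be the free group on $a,b,c$, and let $\sigma$ be its
automorphism
\[
\sigma(a)=a,\qquad\sigma(b)=cbc^{-1},\qquad\sigma(c)=c .
\]

\begin{thm}\label{nonuniform}
Suppose there is a surjection $p\colon\pi_1(S)\to F_3$ with
$p\psi_*=\sigma p$. Then the foliation of $M$ by fibers belongs to a smooth
family $\F_\e$ of taut $\R$--covered foliations such that $\F_\e$ is not
uniform for any small irrational $\e>0$.
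\end{thm}

\begin{proof}
Let $r_\e\colon F_3\to\Diff_+(\R)$ send $a,b,c$ to $A,B,C$. By
\eqref{relations}, the assignments $\rho_\e(\tau)=T$ and
$\rho_\e(g)=r_\e(p(g))$ for $g\in\pi_1(S)$ define an action of $\Gamma$.
Each of $A,B,C$ moves points by at most $|\e|$, so $\rho_\e$ is a bounded
deformation of $\phi$. Theorem~\ref{realize} gives the family $\F_\e$.

Choose $g\in\pi_1(S)$ with $p(g)=ab$, so that $\rho_\e(g)=AB$. For $\e>0$ we
have $AB(s)\ge B(s)\ge s$, and $AB(s)=s$ exactly when
$s\in\Z\cap(1-\e)\Z$. If $\e$ is irrational this means $s=0$, and
Lemma~\ref{criterion} applies.
\end{proof}

\section{Choosing the monodromy}

It remains to find a pseudo-Anosov $\psi$ satisfying the hypothesis of
Theorem~\ref{nonuniform}. We realize $\sigma$ by a reducible map, and then
compose with Dehn twists about curves that $p$ kills.

\subsection{Doubling a pillowcase}

Remove from $\R^2$ tiny open round disks of equal radius centered at the
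points of $\Z^2$, and divide by the group of maps $z\mapsto\pm z+w$ with
$w\in2\Z^2$. The quotient $P$ is a sphere with four holes. Let $S$ be the
double of $P$, a closed surface of genus $3$, and let $q\colon S\to P$ be
the folding map. The horizontal lines through points of $\Z^2$ project to
two disjoint arcs in $P$, and so do the lines of direction $(2,5)$ through
points of $\Z^2$. The doubles of these pairs of arcs are multicurves $X$ and
$Y$ in $S$, each with two components.

\begin{lem}\label{fill}
The multicurves $X$ and $Y$ are in minimal position and fill $S$. Every
component of either one meets the other.
\end{lem}

\begin{proof}
The two families of lines cut $\R^2$ into parallelograms, whose vertices
have the form
\[
\Bigl(\frac j5,\,l\Bigr),\quad\Bigl(\frac{j+1}5,\,l\Bigr),\quad
\Bigl(\frac{j+2}5,\,l+1\Bigr),\quad\Bigl(\frac{j+3}5,\,l+1\Bigr)
\qquad(j,l\in\Z).
\]
At most one of these four points lies in $\Z^2$. The interior of each
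parallelogram, less the removed disks, embeds in $P$. A parallelogram with
no vertex in $\Z^2$ gives two quadrilaterals in $S$. One with a vertex in
$\Z^2$ has that corner cut off, and doubles to a hexagon. So all components
of $S-(X\cup Y)$ are disks and none is a bigon, which proves the first
assertion. For the second, on each line there are four crossings between
consecutive points of $\Z^2$.
\end{proof}

The horizontal line at height $1/2$ projects to a simple closed curve
$\gamma$, which misses the horizontal arcs and cuts $P$ into two pairs of
pants. Take a basepoint on $\partial P$, away from all four arcs. By van
Kampen's theorem $\pi_1(P)=F_3$, where $c$ represents $\gamma$, the pair of
pants containing the basepoint has group $\langle a,c\rangle$, and the other
has group $\langle b,c\rangle$. A Dehn twist $\delta$ about $\gamma$ fixes
the first group and conjugates the second by $c^{\pm1}$. Choosing its
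direction suitably, we get $\delta_*=\sigma$.

Let $f\colon S\to S$ be the double of $\delta$. It fixes each component of
$X$, and $qf=\delta q$. Write $\tw_X$ and $\tw_Y$ for the products of the
right Dehn twists about the components of $X$ and of $Y$. All twists are
supported away from the basepoint. For $n>0$ define
\[
\psi=f\circ\tw_X^{\,n}\circ\tw_Y^{\,n},\qquad
p=q_*\colon\pi_1(S)\to F_3 .
\]

\begin{lem}\label{compatible}
The homomorphism $p$ is onto, and $p\psi_*=\sigma p$.
\end{lem}

\begin{proof}
It is onto because $q$ is a retraction. Each component of $X$ or $Y$ is
folded onto an arc, so it lies in the kernel of $p$. A twist about such a
curve changes a loop only by inserting conjugates of the curve or its
inverse, so it does not change $p$. Hence $p\psi_*=pf_*=\sigma p$.
\end{proof}

\subsection{A closed hyperbolic example}\label{hyperbolic}

Write $i(\cdot,\cdot)$ for geometric intersection number, extended
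bilinearly to finite sums of isotopy classes of essential simple closed
curves. We use the following facts about a closed oriented surface of genus
at least $2$.

\begin{enumerate}
\item (Nielsen--Thurston; \cite[Chapter 13]{FM}.) If no positive power of a
mapping class fixes the isotopy class of an essential simple closed curve,
then the mapping class is pseudo-Anosov.
\item (\cite[Proposition 3.4]{FM}.) If $Z$ is a multicurve with components
$z_j$, if $\alpha,\beta$ are simple closed curves and if $n>0$, then
\[
\Bigl|\,i(\tw_Z^{\,n}\alpha,\beta)-n\sum_j i(\alpha,z_j)\,i(z_j,\beta)\Bigr|
\le i(\alpha,\beta).
\]
\item (Thurston \cite{Th98}; see \cite{Ot}.) The mapping torus of a
pseudo-Anosov mapping class is hyperbolic.
\end{enumerate}

The next lemma is a variant of results of Long--Morton \cite{LM} and Fathi
\cite{Fa}, and playing intersection numbers off against each other in this
way is a standard technique (compare \cite{HT}).

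\begin{lem}\label{pA}
For all sufficiently large $n$, the mapping class of $\psi$ is
pseudo-Anosov.
\end{lem}

\begin{proof}
Put $\|\alpha\|=i(\alpha,X)+i(\alpha,Y)$. By Lemma~\ref{fill} this is
positive for every essential curve $\alpha$. Also, the multicurve $f(Y)$ can
be homotoped into the graph $X\cup Y$, where it runs over each edge at most
$\kappa$ times for some $\kappa$ independent of $n$. Placing $\alpha$ in
minimal position with both $X$ and $Y$, we see that
\begin{equation}\label{norm}
i(\alpha,f(Y))\le\kappa\|\alpha\| .
\end{equation}

Suppose $\psi$ is not pseudo-Anosov. By fact (1), some essential curve has a
finite orbit of isotopy classes. Let $u$ be the sum of this orbit, so that
$\psi u=u$, and put $v=\tw_Y^{\,n}u$. Then $\tw_X^{\,n}v=f^{-1}u$. Since
$\tw_Y$ preserves $Y$, while $f$ and $\tw_X$ preserve $X$,
\[
i(v,Y)=i(u,Y),\qquad i(v,X)=i(u,X).
\]
Every component of $Y$ meets $X$ and vice versa. So fact (2), summed over
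components, gives
\begin{align*}
n\,i(u,Y)&\le i(\tw_Y^{\,n}u,X)+i(u,X)=2\,i(u,X),\\
n\,i(u,X)=n\,i(v,X)&\le i(\tw_X^{\,n}v,Y)+i(v,Y)=i(u,f(Y))+i(u,Y).
\end{align*}
Adding these and using \eqref{norm}, we get $n\|u\|\le(\kappa+2)\|u\|$.
Hence $n\le\kappa+2$.
\end{proof}

Fix $n>\kappa+2$. The mapping torus of $\psi$ is hyperbolic by
Lemma~\ref{pA} and fact (3), and Theorem~\ref{nonuniform} applies to it by
Lemma~\ref{compatible}. This establishes Calegari's theorem in the following
form.

\begin{thm}\label{main}
There is a closed hyperbolic $3$--manifold $M$, fibering over the circle
with fibers of genus $3$, and a smooth family $\F_\e$, $0\le\e<\e_0$, of
smooth taut $\R$--covered foliations of $M$, such that $\F_0$ is the
fibration and $\F_\e$ is not uniform for any irrational $\e$. In particular,
$M$ carries non-uniform $\R$--covered foliations whose tangent plane fields
are arbitrarily $C^\infty$ close to that of the fibration.
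\end{thm}

\section{Varying the parameter}

The explicit action also gives further information about the family.

\begin{rmk}
If $\e$ is irrational, the image of $\rho_\e$ contains the dense group of
translations $\Z+\e\Z$. So every leaf of $\F_\e$ is dense. Moreover, any two
distinct leaves of $\tilde\F_\e$ can be carried by a deck transformation to
leaves $\lambda_s,\lambda_{s'}$ with $s<0<s'$. By Lemma~\ref{criterion},
{\em no} two distinct leaves are at finite Hausdorff distance.
\end{rmk}

\begin{rmk}
If $\e=k/l$ with $k,l$ positive integers, then translation by
$l-k=l(1-\e)$ commutes with $A$, $B$, $C$ and $T$. Reducing $D_\e$ modulo
$l-k$ gives a fibration $\tilde M\to S^1$ on which $\Gamma$ acts by bundle
maps. This is a slithering in the sense of \cite{Th97}, and so $\F_\e$ is
uniform. Thus $\F_\e$ is uniform exactly when $\e$ is rational.
\end{rmk}

\subsection*{Acknowledgments}
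The theorem, and the use of incommensurable periods to destroy uniformity,
are due to Calegari \cite{Ca99}. The step from \eqref{progress} to
surjectivity plays the part of his estimate for curves tangent to a cone
field. Doubling arcs to obtain curves that bound disks in a handlebody, and
twisting about them without affecting its fundamental group, are standard
devices.

\end{document}
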